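\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\rcolor}{\mathsf{RCOLOR}}
\newcommand{\sat}{\mathsf{SAT}}
\newcommand{\rsat}{\mathsf{RSAT}}
\newcommand{\lrsat}{\mathsf{LRSAT}}
\newcommand{\Aff}{\mathrm{Affine}}
\newcommand{\Bij}{\mathrm{Bijunctive}}

\title[Satisfaction problems without Post's lattice]
{Satisfaction problems in reverse mathematics\\ without Post's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patey classified the infinite Boolean satisfaction problems over $\rca$.
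The existence of a satisfying assignment is either provable or equivalent to $\wkl$,
and its localized Ramsey-type version is either provable or equivalent to one of four principles.
We give short proofs of both theorems, for arbitrary classes of relations.
Post's lattice, the Galois connection and Schaefer's lemmas are replaced by
a direct inspection of the minimal clauses implied by a relation.
\end{abstract}

\maketitle

\section{Introduction}

The difficulty of a system of Boolean constraints depends on the relations in which it is written.
For finite systems, Schaefer~\cite{schaefer} showed that every finite choice of relations leads to
a polynomial-time or to an NP-complete problem.
For infinite systems, one can instead ask which axioms are needed to obtain
a solution, or an infinite part of one, from solutions of the finite subsystems.
Patey~\cite{patey} studied both questions in reverse mathematics and obtained a dichotomy theorem for each.

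His proof of the Ramsey-type dichotomy locates the polymorphisms of the given relations
in Post's lattice~\cite{post}. It returns to relations through the Galois connection between clones and co-clones,
and relies on finite bases and on several lemmas of Schaefer.
The short proofs of Schaefer's theorem presented by Chen~\cite{chen} and Bodirsky~\cite{bodirsky}
need only the bottom of the lattice, but they too go through the Galois connection.
A recent analogue of the classification over $\mathsf{ZF}$, due to Li \& al.~\cite{li}, is again read off Post's lattice.

We prove both dichotomies without these tools.
The only results that we import for them are the following textbook facts about
weak K\"onig's lemma. As usual, $\rca$ is the system of $\Delta^0_1$ comprehension and $\Sigma^0_1$ induction.

\begin{theorem}[Simpson {\cite[IV.3.3 and IV.4.4]{simpson}}]\label{thm:simpson}
Each of the following is equivalent to $\wkl$ over $\rca$.
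\begin{itemize}
\item[(i)] Every finitely satisfiable set of Boolean formulas has a satisfying assignment.
\item[(ii)] For all injections $f,g:\Nb\to\Nb$ with disjoint ranges, there is a set
containing every $f(s)$ and no $g(s)$.
\end{itemize}
\end{theorem}

\subsection{Definitions and notations}

The truth values are $0$ and $1$. A \emph{relation} is a nonempty subset of $\{0,1\}^n$ for some $n\geq 1$.
(The empty relation cannot occur in a satisfiable formula, so discarding it changes none of the principles below.)
We identify a formula with the relation it defines.
The \emph{weight} of a vector is its number of ones, $e_i$ is the $i$th unit vector,
and the \emph{complement} of a vector or of an assignment is obtained by exchanging $0$ and $1$.

\begin{definition}
A relation is \emph{$c$-valid} if it contains $(c,\dots,c)$, and \emph{$c$-default} if
it is closed under setting any one coordinate to $c$.
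It is \emph{Horn}, \emph{co-Horn} or \emph{bijunctive} if it is a conjunction of clauses
having, respectively, at most one positive literal, at most one negative literal, or at most two literals.
It is \emph{affine} if it is a conjunction of linear equations modulo~$2$.
A class of relations has one of these properties if all its members do.
\end{definition}

Let $S$ be a class of relations. An \emph{$S$-formula} is a formula $R(y_1,\dots,y_n)$
where $R\in S$ and the $y_i$ are variables, not necessarily distinct.
A \emph{solution} of a set of formulas is an assignment satisfying all of them.

\begin{definition}
Let $C$ be a set of formulas over an infinite set of variables $V$, and suppose that $C$ is \emph{finitely satisfiable},
that is, each of its finite subsets has a solution.
A set $H\subseteq V$ is \emph{homogeneous} for $C$ if, for some $c<2$, each finite subset of $C$
has a solution with value $c$ on $H$.
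\begin{itemize}
\item $\sat(S)$ asserts that every such set $C$ of $S$-formulas has a solution.
\item $\lrsat(S)$ asserts that for every such set $C$ of $S$-formulas,
every infinite $L\subseteq V$ has an infinite subset homogeneous for $C$.
\item $\rsat(S)$ is the case $L=V$ of $\lrsat(S)$.
\end{itemize}
We write $\lrsat$ when arbitrary Boolean formulas are allowed, and call $(V,C,L)$ an \emph{instance}.
\end{definition}

To prove that $H$ is homogeneous, it is enough to find for each finite subset of $C$ a solution which is constant on $H$.
Indeed, if the value $0$ fails for $C_0$ and the value $1$ fails for $C_1$, then both fail for $C_0\cup C_1$.

\subsection{Dichotomies}

The two statements below are Theorems 1.11 and 1.14 of the arXiv version of~\cite{patey}.
In the second one we specify which principle arises from which class.

\begin{theorem}[Patey]\label{thm:sat}
The principle $\sat(S)$ is provable in $\rca$ in each of the following cases,
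and is equivalent to $\wkl$ over $\rca$ in all others.
\begin{itemize}
\item[(a)] $S$ is $0$-valid.
\item[(b)] $S$ is $1$-valid.
\item[(c)] Each member of $S$ is $0$-default or is the unary relation $\{1\}$.
\item[(d)] Each member of $S$ is $1$-default or is the unary relation $\{0\}$.
\end{itemize}
\end{theorem}

Call $S$ \emph{trivial} if it is $0$-valid, $1$-valid, Horn or co-Horn.

\begin{theorem}[Patey]\label{thm:main}
If $S$ is trivial, then $\rca\vdash\lrsat(S)$.
Otherwise $\lrsat(S)$ is equivalent over $\rca$ to the principle given by the following table.
\begin{center}
\begin{tabular}{l|ll}
 & $S$ affine & $S$ not affine\\ \hline
$S$ bijunctive & $\lrsat(\neq)$ & $\lrsat(\Bij)$\\
$S$ not bijunctive & $\lrsat(\Aff)$ & $\lrsat$
\end{tabular}
\end{center}
\end{theorem}

The class $S$ may be infinite and need not be effective.
All our arguments are carried out in $\rca$ from the stated hypothesis on $S$.
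They use $S$ only to know the shape of the formulas in a given instance and to select finitely many relations,
so the class itself never enters a comprehension or an induction.

Theorem~\ref{thm:main} rests on one observation. A minimal clause implied by a relation gives,
by projection and negation, a relation which omits the zero vector and contains all unit vectors.
We ask whether such a relation can have arity at least three, and whether it can differ from parity.
These two questions are the rows and the columns of the table, and each positive answer directly yields the definition that is needed.

The definability facts that we prove are known, being consequences of the work of Post and Schaefer;
our contribution is the short route to them and to the two dichotomies.
The closest ideas are those of Zanuttini \& H\'ebrard~\cite{zh}, who recognize Horn, bijunctive and affine relations
from their prime implicates (see also~\cite{ckz}), and of Zhuk~\cite{zhuk-post,zhuk-key},
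who studies Post's lattice from the side of relations.
The omitted zero vector is an \emph{essential tuple} in his sense.
From~\cite{patey} we keep the arguments for the provable cases and the padding of formulas by fresh variables.

\section{The dichotomy for satisfying assignments}

Both theorems use two variables to simulate the constants $0$ and $1$.
This standard device is a form of~\cite[Lemma 4.3]{schaefer}.

\begin{lemma}\label{lem:constants}
Suppose that $S$ is neither $0$-valid nor $1$-valid.
There is a finite conjunction $U(u,v)$ of $S$-formulas such that $U(0,1)$ is true, $U(0,0)$ and $U(1,1)$ are false,
and $U(1,0)$ is true only if every relation in $S$ is closed under complement.
\end{lemma}
\begin{proof}
For $r\in R\in S$, let $R_r(u,v)$ be the $S$-formula with $u$ at the places where $r$ is $0$ and $v$ at the others.
It is true at $(0,1)$. It is false at $(c,c)$ if $R$ is not $c$-valid, and false at $(1,0)$
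if the complement of $r$ is not in $R$.
Let $U$ be the conjunction of one such formula false at $(0,0)$, one false at $(1,1)$, and,
if there is one, one false at $(1,0)$.
\end{proof}

Thus, given a solution of a set of $S$-formulas containing the conjuncts of $U(u,v)$,
either it or its complement is a solution with $u=0$ and $v=1$.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
In cases (a) and (b) a constant assignment is a solution.
In case (c), given $C$, let $\nu(x)=1$ exactly when the unary formula $x=1$ belongs to $C$.
Any other formula of $C$ is $R(\vec y)$ with $R$ a $0$-default relation.
It has a solution $\mu$ which also satisfies the formulas $y_i=1$ lying in $C$.
Then $\nu\leq\mu$ on $\vec y$, so $\nu$ satisfies $R(\vec y)$. Case (d) is dual.

Suppose now that (a)--(d) all fail. By Theorem~\ref{thm:simpson}, $\wkl$ proves $\sat(S)$,
and for the converse it suffices to separate the ranges of two given injections $f,g$ with disjoint ranges.

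As (c) fails, some $R\in S$ other than $\{1\}$ is not $0$-default. Its arity is therefore at least $2$,
and there are $r\in R$ and $j$ such that $r_j=1$ and $r\oplus e_j\notin R$.
Let $P(x,u,v)$ be $R_r(u,v)$ with its $j$th argument replaced by $x$.
Then $P(x,0,1)$ is equivalent to $x=1$, and $P$ contains at least one of $u,v$.
Dually, as (d) fails, there is an $S$-formula $N(x,u,v)$, containing at least one of $u,v$,
such that $N(x,0,1)$ is equivalent to $x=0$.

Take variables $x_s,u_s,v_s$ for $s\in\Nb$, and let $C$ consist of the conjuncts of
\[
U(u_s,v_t),\qquad P(x_{f(s)},u_s,v_s),\qquad N(x_{g(s)},u_s,v_s)\qquad (s,t\in\Nb).
\]
The index $s$ can be read from a formula of the last two kinds, so $C$ exists by $\Delta^0_1$ comprehension.
The formulas with $s<n$ are satisfied by setting every $u_s$ to $0$, every $v_t$ to $1$,
and $x_m$ to $1$ exactly when $m\in\{f(s):s<n\}$. Hence $\sat(S)$ provides a solution $\nu$ of $C$.
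We have $\nu(u_s)\neq\nu(v_t)$ for all $s$ and $t$. After complementing $\nu$ if necessary, as Lemma~\ref{lem:constants} allows,
every $u_s$ is thus $0$ and every $v_t$ is $1$.
The set $\{m:\nu(x_m)=1\}$ then contains every $f(s)$ and no $g(s)$.
\end{proof}

\section{The Ramsey-type dichotomy}

\begin{definition}
A \emph{definition in $S$} is an existentially quantified finite conjunction of $S$-formulas,
some of whose arguments may be replaced by the constants $0$ and $1$.
A formula or relation is \emph{definable in $S$} if it is equivalent to such a definition.
\end{definition}

Definability is preserved by conjunction, by existential quantification, and by substitution of variables or constants.

\begin{definition}
A \emph{prime clause} of a relation $R(x_1,\dots,x_n)$ is a clause $\ell_1\vee\dots\vee\ell_k$ on distinct variables
among the $x_i$ which is implied by $R$, while none of its proper subclauses is. The relation
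\[
Q=\{(\ell_1(r),\dots,\ell_k(r)) : r\in R\}
\]
is called a \emph{trace} of $R$.
\end{definition}

\begin{lemma}\label{lem:trace}
Every trace omits the zero vector and contains all unit vectors.
A relation is equivalent to the conjunction of its prime clauses,
and also to the conjunction of the corresponding formulas $Q(\ell_1,\dots,\ell_k)$.
\end{lemma}
\begin{proof}
Every $r\in R$ satisfies the clause, so $Q$ omits the zero vector.
Some $r\in R$ falsifies the subclause without $\ell_i$, so $e_i\in Q$.
If $a\notin R$, then $R$ implies the clause falsified by $a$ alone, and a minimal subclause implied by $R$
is a prime clause falsified by $a$. So $R$ is the conjunction of its prime clauses.
Finally, $R$ implies $Q(\ell_1,\dots,\ell_k)$, which implies $\ell_1\vee\dots\vee\ell_k$.
\end{proof}

\subsection{From the trivial classes to disequality}

\begin{lemma}\label{lem:trivial}
If $S$ is trivial, then $\lrsat(S)$ holds.
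\end{lemma}
\begin{proof}
Let $(V,C,L)$ be an instance. If $S$ is $0$-valid or $1$-valid, $L$ itself is homogeneous.
By duality we may assume that $S$ is Horn.
The pointwise minimum of two solutions of a Horn clause is a solution,
so each finite subset of $C$ has a least solution.
Say that $x\in L$ is \emph{forced} if it has value $1$ in the least solution of some finite subset of $C$.
This is a $\Sigma^0_1$ property.

If the forced variables are unbounded, enumerate an increasing sequence of them and let $H$ be its range.
Given a finite $C_0\subseteq C$, add to it a finite set forcing each variable of $H$ that occurs in $C_0$.
A solution of the enlarged set gives all these variables the value $1$, so $H$ is homogeneous.
If the forced variables are bounded by $b$, then the least solutions show that $\{x\in L:x>b\}$ is homogeneous, with value $0$.
\end{proof}

\begin{lemma}\label{lem:neq}
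If $S$ is nontrivial, then $x\neq y$ has a definition in $S$ each of whose conjuncts contains both $x$ and $y$.
\end{lemma}
\begin{proof}
Some $R\in S$ is not Horn, so by Lemma~\ref{lem:trace} it has a prime clause
$x_i\vee x_j\vee\ell_3\vee\dots\vee\ell_k$. In $R(x_1,\dots,x_n)$, rename $x_i,x_j$ as $x,y$,
substitute the constants that falsify $\ell_3,\dots,\ell_k$, and quantify the other variables.
The result is equivalent to $Q(x,y,0,\dots,0)$, where $Q$ is the trace.
It is thus true at $(0,1)$ and $(1,0)$, and false at $(0,0)$.
Dually, a relation which is not co-Horn gives a formula true at $(0,1)$ and $(1,0)$, and false at $(1,1)$.
Take the conjunction of the two.
\end{proof}

So if $S$ is nontrivial, definability in $S$ is also preserved by negating an argument,
since $\varphi(\neg x)$ is equivalent to $\exists z\,(z\neq x\wedge\varphi(z))$.
In particular, \emph{the traces of the members of $S$ are definable in $S$}.
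The next lemma is the only reduction between Ramsey-type principles that the dichotomy requires.

\begin{lemma}\label{lem:transfer}
Let $S$ be finite and nontrivial, and assume $\lrsat(S)$.
If $(V,C,L)$ is an instance of $\lrsat$ whose formulas are all definable in $S$,
then $L$ has an infinite subset homogeneous for $C$.
\end{lemma}
\begin{proof}
As $S$ is finite, a definition of each $\varphi\in C$ can be found by search.
Replace each of its conjuncts $R(w_1,\dots,w_n)$ by
\[
\exists y\,\exists z\,\bigl(R(y,w_2,\dots,w_n)\wedge y\neq z\wedge z\neq w_1\bigr),
\]
and expand the disequalities by Lemma~\ref{lem:neq}.
We get a definition of $\varphi$ in which every conjunct contains a quantified variable.
Rename the quantified variables as fresh variables tagged with $\varphi$.
Replace $0$ and $1$ by two fresh variables $u$ and $v$, the same for all $\varphi$,
and let $D_\varphi$ be the resulting set of conjuncts.
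For $E\subseteq C$, let $D(E)$ consist of the conjuncts of the formula $U(u,v)$ of Lemma~\ref{lem:constants}
and of the members of the sets $D_\varphi$ with $\varphi\in E$.
Every member of $D_\varphi$ displays the tag $\varphi$, so $D(C)$ exists by $\Delta^0_1$ comprehension.

For finite $E$, an assignment on $V$ satisfies $E$ if and only if it extends to a solution of $D(E)$ with $u=0$ and $v=1$.
Hence $D(C)$ is finitely satisfiable, and $\lrsat(S)$ gives an infinite $H\subseteq L$ homogeneous for it.
For each finite $E\subseteq C$, take a solution of $D(E)$ constant on $H$.
By Lemma~\ref{lem:constants}, it or its complement is a solution with $u=0$ and $v=1$.
This one satisfies $E$ and is still constant on $H$. So $H$ is homogeneous for $C$.
\end{proof}

\subsection{Bijunctive and affine relations}

The \emph{parity relation} of arity $k$ is the set of vectors of odd weight, that is, $x_1\oplus\dots\oplus x_k$.
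Operations act on vectors coordinatewise.

\begin{lemma}\label{lem:char}
Let $R$ be a relation.
\begin{itemize}
\item[(i)] $R$ is bijunctive iff it is closed under ternary majority, iff its traces have arity at most $2$.
\item[(ii)] $R$ is affine iff it is closed under $a\oplus b\oplus c$, iff its traces are parity relations.
\end{itemize}
\end{lemma}
\begin{proof}
Clauses with at most two literals are closed under majority, and linear equations under $a\oplus b\oplus c$.
Both operations commute with negation, so closure passes from $R$ to any trace $Q$.
If $Q$ is closed under majority, its arity is at most $2$, because the majority of $e_1,e_2,e_3$ is the zero vector.
If $Q$ is closed under $a\oplus b\oplus c$, it contains every sum of an odd number of unit vectors.
It then contains no $t$ of even weight, because $t\oplus(t\oplus e_1)\oplus e_1$ is the zero vector.
Lemma~\ref{lem:trace} closes both cycles of implications.
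\end{proof}

\begin{lemma}\label{lem:or}
If $S$ is nontrivial and not affine, then $x\vee y$ is definable in $S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:char}, some member of $S$ has a trace $Q$ which is not a parity relation.
Let $t$ be a vector of least weight at which $Q$ and parity disagree. By Lemma~\ref{lem:trace}, its weight is at least $2$.
Choose two coordinates at which $t$ is $1$ if this weight is even, and three if it is odd,
and fix all the other arguments of $Q$ at their values in $t$.
An even number of arguments have been fixed at $1$. By minimality of $t$, the resulting definable relation
disagrees with parity at the all-ones vector and nowhere else. It is therefore
\[
\{01,10,11\}\qquad\text{or}\qquad\{100,010,001\}.
\]
The first is $x\vee y$. The second projects onto $\neg x\vee\neg y$, and we negate both arguments.
\end{proof}

\begin{lemma}\label{lem:long}
Let $S$ be nontrivial and not bijunctive. Let $\circ$ denote $\oplus$ if $S$ is affine, and $\vee$ otherwise.
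Then $x_1\circ\dots\circ x_n$ is definable in $S$ for every $n\geq 1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:char}, some member of $S$ has a trace of arity at least $3$.
Fixing its arguments beyond the third at $0$, we get a definable relation $P$ which contains $100$, $010$, $001$ and omits $000$.
If $S$ is affine, the trace is a parity relation, so $P$ is $x_1\oplus x_2\oplus x_3$.
Otherwise $\neg y\vee x$ is definable by Lemma~\ref{lem:or}, and
\[
x_1\vee x_2\vee x_3\iff\exists \vec y\;\Bigl(P(y_1,y_2,y_3)\wedge\bigwedge_{i\leq 3}(\neg y_i\vee x_i)\Bigr).
\]
This settles $n=3$, and $n<3$ follows by substituting $0$. For $n>3$ and either connective,
\[
x_1\circ\dots\circ x_n\iff\exists z\,\bigl((x_1\circ x_2\circ z)\wedge(\neg z\circ x_3\circ\dots\circ x_n)\bigr).
\]
We conclude by induction on $n$. It is a $\Sigma^0_1$ induction, since all the definitions use only a fixed finite part of $S$.
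\end{proof}

\subsection{The four cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:trivial} we may assume that $S$ is nontrivial.
Form a finite $S_0\subseteq S$ by choosing one counterexample to each of the six properties
($0$-valid, $1$-valid, Horn, co-Horn, affine, bijunctive) that $S$ lacks.
Then $S_0$ is nontrivial and lies in the same cell of the table as $S$.
The following are definable in $S_0$:
\begin{itemize}
\item the relation $\neq$, by Lemma~\ref{lem:neq};
\item every bijunctive relation if $S$ is not affine, by Lemma~\ref{lem:or};
\item every affine relation if $S$ is affine and not bijunctive, by Lemma~\ref{lem:long};
\item every satisfiable formula if $S$ is neither affine nor bijunctive, by Lemma~\ref{lem:long}.
\end{itemize}
In the last three items we negate arguments to obtain arbitrary clauses or equations of the relevant kind,
and then take conjunctions.
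Since $\lrsat(S)$ implies $\lrsat(S_0)$, Lemma~\ref{lem:transfer} shows that $\lrsat(S)$ implies the principle in its cell.

Conversely, in three of the cells $\lrsat(S)$ is a special case of that principle.
In the remaining one, $S$ is affine and bijunctive. By Lemmas~\ref{lem:trace} and~\ref{lem:char},
each member of $S$ is then a conjunction of formulas $\ell\neq 0$ and $\ell\neq\ell'$ with $\ell,\ell'$ literals,
so it is definable in $\{\neq\}$.
The class $\{\neq\}$ is nontrivial, as $\{01,10\}$ contains no constant vector and is closed under neither minimum nor maximum.
By Lemma~\ref{lem:transfer}, $\lrsat(\neq)$ implies $\lrsat(S)$.
\end{proof}

\section{The strength of the unlocalized principles}

The proofs of the two dichotomies are now complete.
Patey also restates his classification in terms of principles which do not mention $L$.
Bienvenu, Patey and Shafer~\cite{bps} showed over $\rca$ that $\lrsat$ is equivalent to Flood's
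Ramsey-type weak K\"onig's lemma $\rwkl$, and that the localized Ramsey-type $2$-coloring principle,
of which $\lrsat(\neq)$ is a rewording, is equivalent to its unlocalized form $\rcolor_2$.
The two other cases, treated in \cite[Section 4]{patey}, follow quickly from Lemma~\ref{lem:char}.

\begin{theorem}[Patey]
If $T$ is the class of all affine relations or the class of all bijunctive relations,
then $\rca\vdash\rsat(T)\leftrightarrow\lrsat(T)$.
\end{theorem}
\begin{proof}
Assume $\rsat(T)$ and let $(V,C,L)$ be an instance of $\lrsat(T)$, with $L=\{y_0<y_1<\cdots\}$.
Let $C_s$ be the set of formulas of $C$ with code below $s$, and let $R_s$ be the set of vectors
$(\nu(y_0),\dots,\nu(y_s))$ with $\nu$ a solution of $C_s$.
The closure properties of Lemma~\ref{lem:char} show that $R_s\in T$.
The formulas $R_s(y_0,\dots,y_s)$ form a set, because the arity determines $s$,
and a solution of $C_s$ satisfies the first $s+1$ of them.
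So $\rsat(T)$, applied over the variables $L$, gives an infinite $H\subseteq L$ homogeneous for these formulas.
Given a finite $E\subseteq C$, choose $s$ such that $E\subseteq C_s$ and the variables of $L$ occurring in $E$
are among $y_0,\dots,y_s$. A vector of $R_s$ constant on $H$ then yields a solution of $E$ constant on $H$.
The other implication is immediate.
\end{proof}

\section{Conclusions and questions}

For a nontrivial class $S$, the strength of $\lrsat(S)$ is determined by the traces of its members.
A trace other than parity defines disjunction, a trace of arity at least three defines
constraints of every length, and the two together define everything.
Like the original proof, this argument does not say whether the four resulting principles are distinct,
and the following question from~\cite{patey} is not addressed here.

\begin{question}
Can any two of $\lrsat(\neq)$, $\lrsat(\Aff)$, $\lrsat(\Bij)$ and $\lrsat$ be separated over $\rca$?
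\end{question}

\end{document}
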